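# A short proof of the rate of divergence of the frog model time constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukushima and Kubota proved that the time constant of the frog model on $\mathbb Z^d$ with small Bernoulli density $r$ has order $\sqrt{|\log r|/r}$ for $d=2$ and $1/\sqrt r$ for $d\ge3$. We give a short proof of both bounds, for all $d\ge2$ at once. The lower bound is one first-moment computation. For the upper bound we build a chain of frogs backwards from the target. Its steps are exactly independent and identically distributed, so the law of large numbers replaces renormalization and percolation.

## 1. Introduction

### The model and the theorem

Fix $d\ge2$ and $r\in(0,1)$. Each site $x\in\mathbb Z^d$ carries a Bernoulli($r$) variable $\omega(x)$ and a simple random walk $(S^x_n)_{n\ge0}$ started at $x$, all independent. We call the pair $(\omega(x),S^x)$ the *data at $x$*. If $\omega(x)=1$, a frog sleeps at $x$ and follows $S^x$ once it is woken. Put

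$$
\tau(x,y)=\begin{cases}\inf\{n\ge0:S^x_n=y\}&\text{if }\omega(x)=1,\\ \infty&\text{if }\omega(x)=0,\end{cases}
\qquad
T(x,y)=\inf\sum_{i=1}^k\tau(x_{i-1},x_i).
$$

The second infimum is over all $k\ge1$ and all sequences of sites $x=x_0,x_1,\dots,x_k=y$. Thus $T(0,y)$ is the first time $y$ is visited when only the frog at the origin is awake at time $0$.

The *time constant* $\mu_r$ is defined by the following theorem of Alves, Machado, Popov and Ravishankar.

**Shape theorem** ([2, Theorem 1.1 and Section 2]). *For each $r$ there is a deterministic norm $\mu_r$ on $\mathbb R^d$, invariant under permutations and sign changes of the coordinates, such that almost surely on $\{\omega(0)=1\}$,*

$$
T(0,y)<\infty\ \text{ for all }y\in\mathbb Z^d,\qquad\text{and}\qquad \frac{T(0,y)}{\mu_r(y)}\to1\ \text{ as }\|y\|_1\to\infty. \tag{1}
$$

This is a restatement of the usual form: for each $\varepsilon\in(0,1)$ and all large $n$, the set $\{T(0,\cdot)\le n\}$ lies between the lattice balls $\{\mu_r\le(1-\varepsilon)n\}$ and $\{\mu_r\le(1+\varepsilon)n\}$. It says nothing about how $\mu_r$ depends on $r$.

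Set

$$
\delta=\delta_d(r)=\begin{cases}\sqrt{|\log r|/r}&\text{if }d=2,\\ 1/\sqrt r&\text{if }d\ge3.\end{cases}
$$

**Theorem** (Fukushima and Kubota [7, Theorems 1.1 and 1.2]). *There are constants $A_1,A_2,r_0>0$, depending only on $d$, such that for all $r\in(0,r_0)$ and all $x\in\mathbb R^d$,*

$$
A_1\,\delta_d(r)\,\|x\|_1\le\mu_r(x)\le A_2\,\delta_d(r)\,\|x\|_1 .
$$

### The previous proof

To our knowledge this is the best known result on $\mu_r$ as $r\to0$, and [7] contains its only previous proof.

The lower bound in [7] follows Beckman, Dinan, Durrett, Huo and Junge [3]. It encodes chains of frogs by integer sequences, proves two large deviation estimates for each chain, and counts the sequences in two regimes.

The upper bound takes up most of [7]. It follows the awake frogs forwards in time through three constructions on different scales (sowing, activation and recursion), and then compares good blocks with supercritical percolation. It relies on hitting and range estimates from [1], a concentration inequality for unions of random walk ranges from [5], chemical distance estimates from [8], and a tail bound for $T$ from [10].

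### What is new

We prove the same theorem without any of those constructions or estimates. Besides the shape theorem, which [7] also uses, we need only textbook facts:

- the return estimate $\mathbb P(S_{2n}=0)\asymp n^{-d/2}$ for simple random walk (see [11, Chapter 2]);
- the one-dimensional central limit theorem;
- the weak law of large numbers.

The main new idea is to explore backwards. The events "the frog from $x$ hits $y$ quickly" are dependent when $x$ is fixed and $y$ varies, but they are *independent* when $y$ is fixed and $x$ varies. So we start at the target and scan the hyperplanes to its left, one at a time, until we find a frog that hits it quickly. That frog's starting site becomes the next target. Everything further left is still unexamined, so the steps are i.i.d. A step has mean length of order $\delta$ and takes mean time at most of order $\delta^2$, which gives the upper bound.

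The ingredients have precedents. Scanning a half-space to get independent steps is the mechanism behind the Poisson trees of Ferrari, Landim and Thorisson [6]. The independence of the frogs that might hit a fixed target is used by Can, Kubota and Nakajima [5] to compute upper large deviations. Our lower bound adapts the classical exponential first-moment bound for branching random walks [4, 9]. It also gives an explicit constant, recorded in Section 5.

## 2. Preliminaries

Constants depend only on $d$, as does the meaning of "$r$ small". Note that $\delta\to\infty$ as $r\to0$.

Write $h(x)$ for the first coordinate of $x$, and $e_1$ for the first unit vector. Let $S$ be a simple random walk from $0$, and let $H_z=\inf\{n\ge0:S_n=z\}$. The variable $\tau(x,y)$ depends only on the data at $x$, and

$$
\mathbb P\big(\tau(x,x+z)=n\big)=r\,\mathbb P(H_z=n),\qquad 0\le n<\infty .
$$

**Reduction to one direction.** The vector $h(x)e_1$ is the midpoint of $x$ and the vector obtained from $x$ by changing the signs of all coordinates but the first. Hence $|h(x)|\,\mu_r(e_1)\le\mu_r(x)$. By symmetry and the triangle inequality,

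$$
\mu_r(e_1)\|x\|_\infty\le\mu_r(x)\le\mu_r(e_1)\|x\|_1 . \tag{2}
$$

Since $\|x\|_\infty\ge\|x\|_1/d$, it suffices to show that $\mu_r(e_1)\asymp\delta$ for small $r$.

**The Green function.** Let

$$
g(L)=\sum_{0\le n\le L^2}\mathbb P(S_n=0).
$$

For $L\ge2$, the return estimate gives $g(L)\asymp\log L$ if $d=2$ and $g(L)\asymp1$ if $d\ge3$. Hence there are $c_1,C_1>0$ such that, for small $r$,

$$
g(\sqrt\delta)\ge c_1\,r\delta^2
\qquad\text{and}\qquad
g(s\delta)\le C_1\,s\,r\delta^2\quad\text{for all }s\ge1. \tag{3}
$$

Indeed, if $d\ge3$ then $r\delta^2=1$. If $d=2$ then $r\delta^2=|\log r|\sim2\log\delta$, and $\log(s\delta)\le s\log\delta$ once $\delta\ge e$. This is the only place where the proof distinguishes between dimensions.

## 3. The lower bound

Put $L=a\delta$ with $a=\sqrt{c_1/18}$. For small $r$ we have $L\ge\sqrt\delta\ge1$. With the convention $e^{-\infty}=0$, define

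$$
w(x,y)=\exp\Big(\frac{h(y-x)}{L}-\frac{\tau(x,y)}{L^2}\Big),
\qquad
m=\sum_y\mathbb E\,w(x,y)=r\sum_z e^{h(z)/L}\,\mathbb E\big[e^{-H_z/L^2}\big].
$$

We first show that $m\le1/2$. By the strong Markov property at $H_z$,

$$
\sum_{n\ge0}e^{-n/L^2}\,\mathbb P(S_n=z)=\mathbb E\big[e^{-H_z/L^2}\big]\sum_{n\ge0}e^{-n/L^2}\,\mathbb P(S_n=0). \tag{4}
$$

The last sum is at least $g(L)/e$. Multiply (4) by $re^{h(z)/L}$ and sum over $z$. Since $\mathbb E\,e^{h(S_n)/L}\le\cosh(1/L)^n\le e^{n/(2L^2)}$, we get

$$
m\le\frac{e\,r}{g(L)}\sum_{n\ge0}e^{-n/(2L^2)}
\le\frac{e\,r\,(1+2L^2)}{g(L)}
\le\frac{9\,rL^2}{g(\sqrt\delta)}
\le\frac{9a^2}{c_1}=\frac12,
$$

where the last inequality is (3).

Suppose $y\ne0$ and $T(0,y)<\infty$. Passage times are integers and loops can be erased, so $T(0,y)$ is attained by a sequence $0=x_0,\dots,x_k=y$ of *distinct* sites. For that sequence,

$$
\exp\Big(\frac{h(y)}L-\frac{T(0,y)}{L^2}\Big)=\prod_{i=1}^k w(x_{i-1},x_i).
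$$

For any fixed sequence of distinct sites, the factors on the right are independent. Summing over all such sequences starting at $x_0=0$ gives

$$
\mathbb E\sum_{y\ne0}\exp\Big(\frac{h(y)}L-\frac{T(0,y)}{L^2}\Big)
\le\sum_{k\ge1}\ \sum_{x_1,\dots,x_k}\ \prod_{i=1}^k\mathbb E\,w(x_{i-1},x_i)
=\sum_{k\ge1}m^k<\infty .
$$

So almost surely only finitely many terms of the sum on the left exceed $1$. That is, $T(0,y)\ge L\,h(y)$ for all but finitely many $y$. Taking $y=ne_1$ and using (1), we obtain

$$
\mu_r(e_1)\ge L=a\delta. \qquad\blacksquare
$$

## 4. The upper bound

Call a vector $z\in\mathbb Z^d$ a *link* for the site $y$ if

$$
h(z)\ge\delta\qquad\text{and}\qquad\tau(y-z,\,y)\le h(z)^2 .
$$

Frogs move at unit speed, so every link satisfies $\|z\|_1\le h(z)^2$. In particular, only finitely many links have a given first coordinate. So if $y$ has a link, it has a lexicographically smallest one, which we call $\xi(y)$. It minimizes $h$ among the links for $y$.

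The event $\{\xi(y)=z\}$ says that $z$ is a link for $y$ and that no lexicographically smaller vector is. It involves only the times $\tau(y-z',y)$ with $\delta\le h(z')\le h(z)$. Therefore

$$
\{\xi(y)=z\}\ \text{ depends only on the data in the slab }\ \{x:\ h(y-z)\le h(x)<h(y)\}. \tag{5}
$$

By translation invariance, the law of $\xi(y)$ does not depend on $y$. Write $\xi=\xi(0)$ and $N=h(\xi)$, with $N=\infty$ if $0$ has no link.

**Lemma 1.** *There is a constant $C_2$ such that $\mathbb E[N^2]\le C_2\delta^2$ for small $r$. In particular, almost surely every site has a link.*

*Proof.* Let $s\ge1$, $L=s\delta$ and $A=\{z\in\mathbb Z^d:L\le h(z)\le2L\}$. If $L^2/2\le n\le L^2$, then

$$
\mathbb P(S_n\in A)\ge\mathbb P\big(\sqrt{2n}\le h(S_n)\le2\sqrt n\,\big).
$$

Here $n\ge\delta^2/2$. So for small $r$, the central limit theorem bounds the right side below by a constant $c>0$, and there are at least $L^2/4$ such integers $n$.

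By the strong Markov property at $H_z$,

$$
\sum_{n\le L^2}\mathbb P(S_n=z)\le\mathbb P(H_z\le L^2)\,g(L).
$$

Sum this over $z\in A$ and use (3). With $c_2=c/(4C_1)$, we get

$$
r\sum_{z\in A}\mathbb P(H_z\le L^2)\ge\frac r{g(L)}\sum_{n\le L^2}\mathbb P(S_n\in A)\ge\frac{c\,rs^2\delta^2}{4\,g(s\delta)}\ge c_2s .
$$

The events $\{\tau(-z,0)\le L^2\}$, $z\in A$, are independent, because they depend on the data at different sites. If one of them occurs, then that $z$ is a link for $0$, and so $N\le2L$. Hence

$$
\mathbb P(N>2s\delta)\le\prod_{z\in A}\big(1-r\,\mathbb P(H_z\le L^2)\big)\le e^{-c_2s}\qquad\text{for all }s\ge1 .
$$

It follows that $\mathbb E[N^2]\le4\delta^2\big(1+\int_1^\infty2s\,e^{-c_2s}\,ds\big)$. $\square$

**Lemma 2.** *For small $r$, we have $\mu_r(e_1)\le\mathbb E[N^2]/\mathbb E[N]$.*

*Proof.* The density $r$ is fixed throughout this proof. Since $\|\xi\|_1\le N^2$, the vector $v=\mathbb E[\xi]$ exists by Lemma 1, and $h(v)=\mathbb E[N]>0$.

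For $k\ge1$, let $y_k\in\mathbb Z^d$ be the coordinatewise integer part of $kv$. Follow links backwards from $y_k$:

$$
Y_0=y_k,\qquad Z_i=\xi(Y_{i-1}),\qquad Y_i=Y_{i-1}-Z_i\qquad(1\le i\le k).
$$

By the definition of a link, $\tau(Y_i,Y_{i-1})\le h(Z_i)^2$. Going from $0$ to $Y_k$, and then through $Y_{k-1},\dots,Y_0$, gives

$$
T(0,y_k)\le T(0,Y_k)+\sum_{i=1}^kh(Z_i)^2 . \tag{6}
$$

We claim that $Z_1,\dots,Z_k$ are independent copies of $\xi$. Fix vectors $z_1,\dots,z_k$ with $h(z_i)\ge\delta$, and put $x_i=y_k-z_1-\dots-z_i$ for $0\le i\le k$. Then

$$
\{Z_1=z_1,\dots,Z_k=z_k\}=\bigcap_{i=1}^k\{\xi(x_{i-1})=z_i\}.
$$

By (5), the $i$-th event on the right depends only on the data in the slab $\{x:h(x_i)\le h(x)<h(x_{i-1})\}$. These slabs are disjoint. So the intersection has probability $\prod_i\mathbb P(\xi=z_i)$, which proves the claim.

The chain depends on $k$ through its starting point, but the law of its steps does not. So as $k\to\infty$, the weak law of large numbers gives

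$$
\frac{Y_k}k=\frac{y_k}k-\frac1k\sum_{i=1}^kZ_i\to0
\qquad\text{and}\qquad
\frac1k\sum_{i=1}^kh(Z_i)^2\to\mathbb E[N^2]
$$

in probability. Convergence in probability is preserved by conditioning on the event $\{\omega(0)=1\}$, which has positive probability. We now condition on it.

By (1), $T(0,y_k)/k\to\mu_r(v)$ almost surely. Also by (1), there is an almost surely finite random variable $K$ such that $T(0,x)\le K\|x\|_1$ for all $x\in\mathbb Z^d$. Thus $T(0,Y_k)/k\le K\|Y_k\|_1/k\to0$ in probability, whatever the size of $K$. Dividing (6) by $k$ and letting $k\to\infty$ yields

$$
\mu_r(v)\le\mathbb E[N^2].
$$

Finally, (2) gives $\mu_r(v)\ge\mu_r(e_1)\,h(v)=\mu_r(e_1)\,\mathbb E[N]$. $\square$

Since $N\ge\delta$ by definition, the two lemmas give

$$
\mu_r(e_1)\le\frac{C_2\delta^2}{\delta}=C_2\delta .
$$

Together with Section 3 and (2), this proves the Theorem with $A_1=a/d$ and $A_2=C_2$. $\blacksquare$

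## 5. A by-product: an explicit lower constant

This section is not needed for the Theorem. Let $\gamma_2=1/\pi$, and let $\gamma_d=\sum_{n\ge0}\mathbb P(S_n=0)$ for $d\ge3$. Then

$$
\liminf_{r\to0}\ \min_{\|u\|_2=1}\frac{\mu_r(u)}{\delta_d(r)}\ \ge\ \sqrt{\frac{d\,\gamma_d}2}. \tag{7}
$$

To see this, fix $0<a<\sqrt{\gamma_d/2}$ and a Euclidean unit vector $u$. Repeat Section 3 with $L=a\delta$ and with $h(x)$ replaced by $\sqrt d\,u\cdot x$. Put

$$
G=\sum_{n\ge0}e^{-n/L^2}\,\mathbb P(S_n=0),\qquad
\varphi=\frac1d\sum_{j=1}^d\cosh\frac{\sqrt d\,u_j}{L}=1+\frac1{2L^2}+O(L^{-4}).
$$

For small $r$, identity (4) gives exactly

$$
m=\frac{r}{G\,\big(1-e^{-1/L^2}\varphi\big)}.
$$

As $r\to0$ we have $G\sim\gamma_d\,r\delta^2$. For $d\ge3$ this is monotone convergence, and for $d=2$ it follows from $\mathbb P(S_{2n}=0)\sim1/(\pi n)$. Hence $m\to2a^2/\gamma_d<1$, uniformly in $u$. So for small $r$, the argument of Section 3 shows that almost surely $T(0,y)\ge\sqrt d\,L\,u\cdot y$ for all but finitely many $y$. By (1), $\mu_r(u)\ge\sqrt d\,a\delta$. Letting $a\uparrow\sqrt{\gamma_d/2}$ proves (7).

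We do not prove an upper bound with the same constant. Such a bound would answer the question in [7] of whether the rescaled limit shape converges to a Euclidean ball.
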